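\documentclass[10pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Inscribing quadrilaterals in convex curves by minimizing area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matschke's theorem on circular quadrilaterals inscribed in convex Jordan curves, with its sharp condition on the corners of the curve.
In particular, every convex curve inscribes every isosceles trapezoid, and every differentiable convex curve inscribes every circular quadrilateral.
The quadrilateral is found by minimizing a weighted sum of three areas over the positions of a wedge.
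The value of the minimum keeps it from shrinking to a point under approximation, so neither genericity arguments nor a local analysis of the corners is needed.
\end{abstract}

\section{Introduction}

A \emph{copy} of a quadrilateral $Q$ is its image under an orientation-preserving similarity of the plane, and a Jordan curve \emph{inscribes} $Q$ if it passes through the four vertices of some copy.
Toeplitz~\cite{Toeplitz} asked in 1911 whether every Jordan curve inscribes a square; see~\cite{Survey} for the history.
Makeev~\cite{Makeev} proposed to replace the square by an arbitrary \emph{circular} quadrilateral, that is, one whose vertices lie on a circle.
Pak~\cite{Pak} observed that for curves with corners one cannot hope for more than the \emph{isosceles trapezoids}, the circular quadrilaterals with two parallel sides.

For convex curves the answer is known in both settings.

\begin{theorem}[Continuous case]\label{thmContinuous}
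A quadrilateral is inscribed by all convex Jordan curves if and only if it is an isosceles trapezoid.
\end{theorem}

\begin{theorem}[Smooth case]\label{thmSmooth}
A quadrilateral is inscribed by all differentiable convex Jordan curves if and only if it is circular.
\end{theorem}

Theorem~\ref{thmSmooth} and the case of rectangles in Theorem~\ref{thmContinuous} are due to Akopyan and Avvakumov~\cite{AA}.
Matschke~\cite{Matschke} independently proved both theorems, and obtained their existence parts from a single statement.

\paragraph{A common generalization.}
The \emph{inner angle} of a convex curve $\gamma$ at $P\in\gamma$ is the supremum of $\angle YPZ$ over $Y,Z\in\gamma\setminus\{P\}$.
It equals $\pi$ exactly when the supporting line at $P$ is unique.
Such points are called \emph{regular}, and all but countably many points are regular.

Let $Q=ABCD$ be a circular quadrilateral, with its vertices in cyclic order.
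Let $\lambda$ be the angle between the vectors $\overrightarrow{AB}$ and $\overrightarrow{DC}$, and $\mu$ the angle between $\overrightarrow{DA}$ and $\overrightarrow{CB}$.
In terms of the inner angles of $Q$ we have $|\lambda|=|\angle A+\angle D-\pi|$ and $|\mu|=|\angle C+\angle D-\pi|$.
Put
\[
\omega=\min(|\lambda|,|\mu|)\in[0,\pi).
\]
Thus $\omega=0$ exactly for isosceles trapezoids.

\begin{theorem}[Common generalization, \cite{Matschke}]\label{thmMain}
Let $Q$ be a circular quadrilateral.
Every convex Jordan curve whose inner angles are all larger than $\omega$ inscribes~$Q$.
\end{theorem}

The purpose of this paper is a short and self-contained proof of these three theorems.
The further results of~\cite{Matschke}, on the number of inscribed copies and on non-convex curves, are not treated here.

\paragraph{Earlier proofs.}
Both \cite{AA} and \cite{Matschke} move three vertices of $Q$ around the curve and follow the fourth.
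They make this motion smooth by Sard's theorem or transversality, reduce to the case that the trace of the fourth vertex surrounds the curve, and prove that the trace is injective.
This contradicts an area identity of Karasev~\cite{Karasev}, a relative of which was used by Tao~\cite{Tao}.
For Theorem~\ref{thmMain}, Matschke also needs generic approximations with corners and a study of how the moving triangle passes through each corner.

Greene and Lobb~\cite{GLcyclic} proved that all smooth Jordan curves, convex or not, inscribe all circular quadrilaterals.
Their proof rests on the Polterovich--Viterbo theorem on Lagrangian tori, and it does not by itself cover corners.
Barber~\cite{Barber} used Floer homology to inscribe certain ranges of isosceles trapezoids in some classes of non-smooth curves.

\paragraph{Basic ideas and outline.}
Two opposite sides of $Q$ span a wedge of angle $\omega$.
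We move this wedge rigidly over the region $K$ bounded by the curve.
We minimize the area between its apex and $K$ plus suitable multiples of the areas of the two caps that it cuts off from $K$ (Section~\ref{secFunctional}).
At a minimum, translating the wedge shows that each of its rays meets the curve at two points whose distances from the apex have the correct ratio.
Rotating it shows that the four points are concyclic.
Hence they form a copy of $Q$ (Section~\ref{secSmooth}).
Comparison with one explicit position shows moreover that the minimizing wedge covers a definite part of~$K$.
This estimate carries the result over to trapezoids and to curves with corners (Section~\ref{secSingular}).

Several ideas are borrowed.
The relevance of area to this problem was discovered by Karasev and Tao.
Greene and Lobb~\cite{GLcyclic} describe a circular quadrilateral by an angle, two ratios and the power of a point; they use the diagonals where we use opposite sides.
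In~\cite{GLfloer}, followed by~\cite{Barber}, they prevent shrinking by bounding a symplectic action, which is also a sum of areas, and our functional may be viewed as an elementary counterpart of it.
Approximating both the curve and the quadrilateral is as in~\cite{AA}, and the example in Section~\ref{secOptimal} is from~\cite{Matschke}.
To our knowledge, the minimization principle is new.

\paragraph{Notation.}
A \emph{convex body} is a compact convex subset of $\RR^2$ with non-empty interior.
We write $|M|$ for the area of a set $M$, $|YZ|$ for the distance of two points, and $\triangle XYZ$ for a closed triangle.

We always label $Q$, clockwise or counter-clockwise, so that $\angle D$ is a largest inner angle and $\angle A\le\angle C$.
Since $\angle A+\angle D\ge\angle A+\angle C=\pi$, this gives
\[
\omega=\angle A+\angle D-\pi,
\]
the angle between $\overrightarrow{AB}$ and $\overrightarrow{DC}$.

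\section{An area functional on wedges}\label{secFunctional}

In this section and the next, we assume that $\omega>0$ and that $K$ is a strictly convex body with $C^1$ boundary.

The rays $BA$ and $CD$ meet at a point $O$, at the angle $\omega$.
As $Q$ is circular,
\begin{equation}\label{eqPower}
|OA|\cdot|OB|=|OD|\cdot|OC|.
\end{equation}
In the triangle $OAD$, the inequality $\angle D\ge\angle A$ between the angles of $Q$ gives $|OA|\le|OD|$.
By~\eqref{eqPower} we get $|OB|\ge|OC|$, and so $|AB|\ge|DC|$.
Hence the \emph{weights}
\[
w_1=\frac{|OA|}{|AB|},\qquad w_2=\frac{|OD|}{|DC|}
\]
satisfy $0<w_1\le w_2$.

Let $W_Q\supset Q$ be the closed convex region bounded by the rays $OA$ and $OD$.
By a \emph{wedge} we mean an image $W$ of $W_Q$ under an orientation-preserving isometry.
Its apex is called $X$, and the images of the rays $OA$ and $OD$ are called $R_1$ and $R_2$.
Let $L_i$ be the line containing $R_i$, and let $H_i$ be the open half-plane bounded by $L_i$ that is disjoint from $W$.
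Thus $\RR^2\setminus W=H_1\cup H_2$.

Call $W$ \emph{admissible} if both of its rays meet $K$.
In that case the distances from $X$ to the points of $K\cap R_i$ form an interval $[a_i,b_i]$.
Choose points $Y_i\in K\cap R_i$ and put
\[
N=\triangle XY_1Y_2\setminus K,
\]
see Figure~\ref{figWedge}.
Another choice of $Y_1$ or $Y_2$ changes the triangle only within $K$, so $N$ depends only on~$W$.
We will minimize
\[
\Phi(W)=|N|+w_1|K\cap H_1|+w_2|K\cap H_2|.
\]

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!25] (0,0) -- (14:4) -- (-12:4) -- cycle;
\fill[white] (4,0.1) ellipse (1.8 and 1.5);
\begin{scope}
\clip (4,0.1) ellipse (1.8 and 1.5);
\fill[black!10] (0,0) -- (14:7) -- (7,3) -- (0,3) -- cycle;
\fill[black!10] (0,0) -- (-12:7) -- (7,-3) -- (0,-3) -- cycle;
\end{scope}
\draw[thick] (4,0.1) ellipse (1.8 and 1.5);
\draw (14:6.6) node[right] {$R_1$} -- (0,0) node[left] {$X$} -- (-12:6.6) node[right] {$R_2$};
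\fill (14:2.361) circle (1.3pt) node[above left] {$a_1$};
\fill (14:5.274) circle (1.3pt) node[above right] {$b_1$};
\fill (-12:2.402) circle (1.3pt) node[below left] {$a_2$};
\fill (-12:5.218) circle (1.3pt) node[below right] {$b_2$};
\node at (1.6,0.02) {$N$};
\node at (4,0.1) {$K\cap W$};
\node at (3.8,1.27) {\small $K\cap H_1$};
\node at (3.85,-1.1) {\small $K\cap H_2$};
\end{tikzpicture}
\caption{The three areas in $\Phi$. The four points are labeled by their distances from $X$.}
\label{figWedge}
\end{figure}

\begin{lemma}\label{lemMinimum}
$\Phi$ attains a minimum on the set of admissible wedges.
\end{lemma}

\begin{proof}
This set is non-empty, and it is closed because $K$ is compact.
It is bounded because the distance from $Y_1$ to $L_2$ is $|XY_1|\sin\omega\le|Y_1Y_2|\le\diam K$.
The areas $|K\cap H_i|$ depend continuously on $W$.
So does $|N|$, since along any convergent sequence of admissible wedges we can pass to a subsequence for which $Y_1$ and $Y_2$ converge.
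\end{proof}

\begin{lemma}[First variation]\label{lemVariation}
Let $W$ be admissible.
\begin{enumerate}
\item[a)] Translate $W$ through admissible wedges, parallel to the other line, so that $L_i$ moves into $H_i$ by the signed distance $t$. If $\ell_i$ is the length of $K\cap L_i$, then
\[
\frac{d\Phi}{dt}=a_i-w_i\ell_i .
\]
The derivative is one-sided if only one sign of $t$ is allowed.
\item[b)] Suppose that $X\notin K$ and that both rays meet $\inter K$. Rotate $W$ about $X$ by the angle $\theta$, measured in the direction from $R_2$ to $R_1$. Then
\[
2\,\frac{d\Phi}{d\theta}=\big(a_1^2-w_1(b_1^2-a_1^2)\big)-\big(a_2^2-w_2(b_2^2-a_2^2)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Say $i=1$, and denote the translates by $W_t$.
The half-plane $H_2$ does not move.
For $s<t$, choose $Y_1\in K$ on the first ray of $W_t$ and $Y_2\in K$ on the second ray of $W_s$.
The segment $Y_1Y_2\subset K$ meets the first ray of each intermediate wedge, so it can be used to define $N$ for all of them.
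Hence, from time $s$ to time $t$, the set $N$ gains the initial segments of these rays, of lengths $a_1$, while $K\cap H_1$ loses the chords $K\cap L_1$, of lengths $\ell_1$.
By Fubini's theorem, $\Phi(W_t)-\Phi(W_s)=\int_s^t(a_1-w_1\ell_1)$.
The integrand is continuous, as the endpoints of parallel chords of $K$ vary continuously.

b) In polar coordinates about $X$, the body $K$ is given by $\varphi_-\le\varphi\le\varphi_+$ and $a(\varphi)\le r\le b(\varphi)$, where $\varphi_+-\varphi_-<\pi$ and $a,b$ are continuous.
The rays $R_i$ have polar angles $\varphi_i$ with $\varphi_-<\varphi_2<\varphi_1<\varphi_+$, and
\[
2\Phi=\int_{\varphi_2}^{\varphi_1}a^2\,d\varphi+w_1\int_{\varphi_1}^{\varphi_+}(b^2-a^2)\,d\varphi+w_2\int_{\varphi_-}^{\varphi_2}(b^2-a^2)\,d\varphi .
\]
The rotation adds $\theta$ to $\varphi_1$ and $\varphi_2$. Now differentiate.
\end{proof}

\section{Inscribing in smooth strictly convex curves}\label{secSmooth}

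We keep the assumptions of Section~\ref{secFunctional}.
The position of $Q$ in the next statement serves only to provide a wedge for comparison.

\begin{proposition}\label{propSmooth}
Suppose that the line $CD$ is tangent to $K$ at $D$ and that $A,B\in\inter K$.
Let $W$ be an admissible wedge that minimizes $\Phi$.
Then
\begin{equation}\label{eqEstimate}
|K\cap W|\ \ge\ |K\cap\triangle BCD|\ >\ 0,
\end{equation}
and there is a copy $A'B'C'D'$ of $Q$ on $\partial K$ such that $K\cap L_1$ and $K\cap L_2$ are its sides $A'B'$ and $D'C'$, and $W$ contains it.
\end{proposition}

\begin{proof}
\emph{Step 1: The estimate.}
The wedge $W_Q$ is admissible, with $Y_1=A$ and $Y_2=D$.
For this wedge, $K\cap H_2=\emptyset$ and
\[
|N|\le|\triangle OAD|=w_1|\triangle ABD|,\qquad
|K\cap H_1|\le|K|-|\triangle ABD|-|K\cap\triangle BCD|,
\]
the latter because $\triangle ABD\subset K$.
Using $w_1\le w_2$, we obtain
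\[
w_1|K\setminus W|\ \le\ \Phi(W)\ \le\ \Phi(W_Q)\ \le\ w_1\big(|K|-|K\cap\triangle BCD|\big).
\]
This is the first inequality in~\eqref{eqEstimate}.
The second holds as $B\in\inter K$.

\smallskip
\emph{Step 2: The apex lies outside of $K$.}
Suppose that $X\in K$, so that $a_1=a_2=0$.
Since $\partial K$ is $C^1$ and $\omega<\pi$, we have $K\not\subset W$.
Together with~\eqref{eqEstimate}, this shows that the connected set $\inter K$ meets both $W$ and its complement.
So it meets one of the rays $R_i$.
Translate $W$ as in Lemma~\ref{lemVariation}a) with small $t>0$.
The wedge stays admissible, because $R_i$ still meets $\inter K$ and the other ray only grows.
But $d\Phi/dt=-w_i\ell_i<0$ at $t=0$, contradicting minimality.

\smallskip
\emph{Step 3: Both rays meet the interior of $K$.}
By Step~2 we have $a_i>0$ and $K\cap L_i=K\cap R_i$, so $\ell_i=b_i-a_i$.
Translate $W$ as in Lemma~\ref{lemVariation}a) with small $t<0$.
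The wedge stays admissible, because $R_i$ crosses the original segment $Y_1Y_2$ and the other ray still contains an endpoint of that segment.
Minimality gives $a_i-w_i(b_i-a_i)\le0$.
Hence $b_i>a_i$, and by strict convexity $R_i$ meets $\inter K$.

\smallskip
\emph{Step 4: The quadrilateral.}
By Step~3, all wedges near $W$ are admissible, so all derivatives in Lemma~\ref{lemVariation} vanish.
Part a) gives $a_i=w_i(b_i-a_i)$.
By the choice of the weights, this means that
\[
(a_1,b_1)=s_1\,(|OA|,|OB|),\qquad (a_2,b_2)=s_2\,(|OD|,|OC|)
\]
for some $s_1,s_2>0$.
It also gives $a_i^2-w_i(b_i^2-a_i^2)=a_i^2-a_i(a_i+b_i)=-a_ib_i$, so part b) becomes
\[
a_1b_1=a_2b_2 .
\]
By~\eqref{eqPower}, $s_1=s_2$.
Scale $Q$ about $O$ by this factor, and then apply the isometry that takes $W_Q$ to~$W$.
This sends $A,B$ to the endpoints of $K\cap L_1$, and $D,C$ to the endpoints of $K\cap L_2$.
\end{proof}

\section{Singular curves and trapezoids}\label{secSingular}

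\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\gamma=\partial K$, where $K$ is now any convex body with inner angles larger than~$\omega$, and where $\omega=0$ is allowed.
Replacing $Q$ by a small copy, we may assume that $D$ is a regular point of $\gamma$, that $CD$ is the supporting line at $D$, and that $A,B\in\inter K$.

Choose points $A_n\to A$ on the open arc of the circumcircle between the neighbors $A$ and $D$, and put $Q_n=A_nBCD$.
Passing from $Q$ to $Q_n$ keeps $\angle A$ and $\angle C$, increases $\angle D$ and decreases $\angle B$.
So $Q_n$ obeys our labeling convention, and its angle $\omega_n$ is positive and tends to $\omega$.

Choose strictly convex bodies $K_n$ with $C^1$ boundary that converge to $K$ in the Hausdorff metric.
(For instance, bend the edges of approximating polygons into circular arcs and round off the corners.)
By convexity, every compact subset of $\inter K$ lies in $\inter K_n$ for large $n$.
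If $D_n\in\partial K_n$ tends to $D$, then the tangent of $K_n$ at $D_n$ tends to $CD$, the only supporting line of $K$ at $D$.
After moving the $K_n$ by isometries that tend to the identity, we may therefore assume that $CD$ is tangent to each $K_n$ at $D$.

For large $n$, Proposition~\ref{propSmooth} now applies to $Q_n$ and $K_n$.
It yields a copy $Q_n'=A_n'B_n'C_n'D_n'$ of $Q_n$ on $\partial K_n$ and a wedge $W_n$ with
\begin{equation}\label{eqUniform}
|K_n\cap W_n|\ \ge\ |K_n\cap\triangle BCD|\ \longrightarrow\ |K\cap\triangle BCD|\ >\ 0 .
\end{equation}
Pass to a subsequence for which the vertices of $Q_n'$ and the directions of its sides converge.
The limit is either a copy of $Q$ on $\gamma$, in which case we are done, or a single point $P\in\gamma$.

Suppose the latter.
The wedge $W_n$ is the intersection of two closed half-planes bounded by the lines $A_n'B_n'$ and $D_n'C_n'$.
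These converge to two half-planes whose boundaries pass through $P$.
The intersection $W$ of the limits is a line if $\omega=0$, and a wedge of angle $\omega$ with apex $P$ otherwise.
By~\eqref{eqUniform} and dominated convergence, $|K\cap W|>0$.
This already rules out $\omega=0$.

If $\omega>0$, then $K\not\subset W$, since the inner angle at $P$ exceeds $\omega$.
So $\inter K$ meets both $W$ and its complement, and hence contains a closed disc centered on one of the two limit lines.
For large $n$ this disc lies in $K_n$.
Thus one of the lines $A_n'B_n'$ and $D_n'C_n'$ cuts from $K_n$ a chord whose length stays bounded away from zero.
But this chord is a side of $Q_n'$, which shrinks to $P$, a contradiction.
\end{proof}

\subsection{Optimality}\label{secOptimal}

\begin{proof}[Proof of Theorems~\ref{thmContinuous} and~\ref{thmSmooth}]
The angle condition of Theorem~\ref{thmMain} holds automatically if $\omega=0$ or if $\gamma$ is differentiable.
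This proves the two if-parts.
A circle inscribes only circular quadrilaterals.
It remains to find, for a circular $Q$ with $\omega>0$, a convex curve that does not inscribe it.

Let $\gamma$ consist of two circular arcs that are mirror images in the $x$-axis and meet on this axis at the inner angle $\omega$.
Every chord of either arc, directed from left to right, makes an angle less than $\omega/2$ with the positive $x$-direction.
Suppose that $\gamma$ inscribes a copy of $Q$.
If one arc contains three of the vertices, then it lies on their circumcircle and hence contains all four.
In that case take the side joining the two outer vertices and the side joining the two inner ones.
Otherwise each arc contains exactly two vertices, and we take the two sides joining these pairs.
Either way we get two opposite sides, and the angle between them, both directed from left to right, is $|\lambda|$ or $|\mu|$.
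This angle is less than $\omega$, which is absurd.
\end{proof}

The same curve shows that in Theorem~\ref{thmMain}, for every $Q$ with $\omega>0$, inner angles equal to $\omega$ cannot be allowed.

\end{document}
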